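\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Large-time behavior and optimal decay rates of large weak solutions to the Navier-Stokes-Vlasov-Fokker-Planck system in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large-time behavior of weak solutions to the incompressible Navier-Stokes-Vlasov-Fokker-Planck system in $\R^3$ when the particles have finite mass. The data may be arbitrarily large, and no uniform bound on the particle density is assumed. The fluid comes to rest, and the particle distribution approaches the product of the heat kernel in space and the Maxwellian in velocity. For an integrable initial velocity, the rates are $t^{-3/4}$ in $L^2$ for the fluid and $t^{-1/2}$ in $L^1$ for the particles. We compute the leading term in both cases. It shows that the second rate is always optimal, and that the first is attained exactly when the total momentum is nonzero. Since the free energy is unbounded from below, the basic estimates grow in time. We overcome this by an $L^1$--$L^\infty$ estimate for the kinetic equation with a Leray velocity field, and by Fourier splitting combined with weighted estimates for the solenoidal part of the drag force.
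\end{abstract}

\noindent\textbf{Key words:} Navier-Stokes-Vlasov-Fokker-Planck system, weak solutions, large data, optimal decay rates.\\
\textbf{2020 MR Subject Classification:} 35B40, 35Q30, 35Q84, 76D05

\section{Introduction}

We study a cloud of Brownian particles suspended in a viscous incompressible fluid which fills $\R^3$. The mixture obeys the Navier-Stokes-Vlasov-Fokker-Planck (NS-VFP) system
\begin{equation}\label{main}
\left\{
\begin{aligned}
&f_t+v\cdot\nabla_xf+\dv_v\big((u-v)f\big)=\Delta_vf,\\
&u_t+u\cdot\nabla u+\nabla P=\Delta u+F,\\
&\dv u=0,
\end{aligned}
\right.
\end{equation}
supplemented by
\begin{equation}\label{ID}
(f,u)|_{t=0}=(f_0,u_0).
\end{equation}
Here $f=f(t,x,v)\ge0$ is the distribution of the particles in phase space, and $u=u(t,x)$ and $P=P(t,x)$ are the velocity and pressure of the fluid. The density, the current and the drag force are
$$
\rho=\int_{\R^3}f\,dv,\qquad j=\int_{\R^3}vf\,dv,\qquad F=j-\rho u .
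$$
For the origin of such models in the theory of suspensions and sprays, see \cite{CP,GJV}.

Global weak solutions of \eqref{main} with large data were constructed by Chae, Kang and Lee \cite{CKL}. Duan, Shi, Wang and Yu \cite{DSWY} recently obtained suitable weak solutions and studied their partial regularity. Decay rates are known for small perturbations of a global Maxwellian. We refer to Goudon, He, Moussa and Zhang \cite{GHMZ} for the torus, and to \cite{CDM,LMW,LS} for inviscid and compressible variants. In the whole space such a background has infinite mass. Relaxation of finite-energy weak solutions is studied in \cite{CS} for a compressible model with a locally averaged drag force. For finite mass, the decay of the kinetic equation without fluid is covered by \cite{BDMMS}.

Clouds of finite mass in the whole space have mostly been considered without the Brownian term. For the Vlasov-Navier-Stokes system, Han-Kwan \cite{HK} proved
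\begin{equation}\label{known}
\|u(t)\|_{L^2}\le C(1+t)^{-\alpha},\qquad 0<\alpha<\tfrac34,
\end{equation}
under a uniform bound on $\rho$, which he verified for small data. Choi and Jung \cite{CJ} obtained \eqref{known} for small solutions of the pressureless Euler-Navier-Stokes system. The exponent $\alpha=3/4$ was reached by Huang, Tang and Zou \cite{HTZ} for the latter system and by Danchin \cite{Da} for the former, again for small data. On the two-dimensional torus, Danchin and Shou \cite{DS} obtained algebraic decay for large data.

For the Navier-Stokes equations alone, the decay question raised by Leray \cite{Le} has an answer with sharp rates for weak solutions of any size, due to Schonbek \cite{S1,S2} and Wiegner \cite{Wi}. To our knowledge, the same question for \eqref{main} in $\R^3$ has remained open, even without a rate. We settle it for all data such that
\begin{equation}\label{data}
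u_0\in L^2(\R^3),\quad \dv u_0=0,\qquad 0\le f_0\in L^\infty(\R^6),\quad (1+|x|+|v|^2)f_0\in L^1(\R^6).
\end{equation}
A \emph{weak solution} is a distributional solution of \eqref{main}-\eqref{ID} which satisfies, for every $T>0$,
\begin{equation}\label{class}
\begin{gathered}
u\in C_w([0,T];L^2)\cap L^2(0,T;H^1),\\
0\le f\in L^\infty((0,T)\times\R^6),\qquad (1+|v|^2)f\in L^\infty(0,T;L^1),
\end{gathered}
\end{equation}
together with Leray's energy inequality
\begin{equation}\label{EI}
\frac12\|u(t)\|_{L^2}^2+\int_s^t\|\nabla u\|_{L^2}^2\,d\tau\le\frac12\|u(s)\|_{L^2}^2+\int_s^t\!\!\int_{\R^3}F\cdot u\,dx\,d\tau
\end{equation}
for $s=0$ and almost every $s>0$, and all $t\ge s$. We write
$$
M=\|f_0\|_{L^1},\quad j_0=\int_{\R^3} vf_0\,dv,\quad \Gamma_t(x)=(4\pi t)^{-\frac32}e^{-\frac{|x|^2}{4t}},\quad \mu(v)=(2\pi)^{-\frac32}e^{-\frac{|v|^2}2},
$$
and denote the Leray projector by $\PP$. Our first theorem gives the upper bounds.

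\begin{thm}\label{Th1}
Assume \eqref{data}. Then \eqref{main}-\eqref{ID} has a weak solution, and every weak solution satisfies
\begin{equation}\label{T0}
\lim_{t\to\infty}\Big(\|u(t)\|_{L^2(\R^3)}+\|f(t)-M\Gamma_t\mu\|_{L^1(\R^6)}\Big)=0.
\end{equation}
More precisely, let $\gamma\in[0,\frac34]$ be such that
\begin{equation}\label{heat}
\sup_{t\ge0}\,(1+t)^\gamma\|e^{t\Delta}u_0\|_{L^2}<\infty .
\end{equation}
Then, for $t\ge2$,
\begin{equation}\label{T1}
\|u(t)\|_{L^2}\le Ct^{-\gamma},\qquad \|u(t)-e^{t\Delta}\PP(u_0+j_0)\|_{L^2}\le Ct^{-\gamma-\frac14}(\log t)^N,
\end{equation}
and
\begin{equation}\label{T2}
\|f(t)\|_{L^\infty}\le Ct^{-\min\{\frac32,\,2\gamma+\frac12\}},\qquad
\|f(t)-M\Gamma_t\mu\|_{L^1}\le C\begin{cases}t^{-\gamma-\frac14},&\gamma<\frac14,\\ t^{-\frac12}\log t,&\gamma=\frac14,\\ t^{-\frac12},&\gamma>\frac14.\end{cases}
\end{equation}
The constant $C$ depends only on $\gamma$ and the initial data, and $N$ is an absolute constant.
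\end{thm}

Condition \eqref{heat} always holds with $\gamma=0$. If $u_0\in L^p$ with $1\le p\le2$, it holds with $\gamma=\frac32(\frac1p-\frac12)$. For $p=1$, the second theorem identifies the leading terms and so gives the matching lower bounds.

\begin{thm}\label{Th2}
Assume \eqref{data} and $u_0\in L^1(\R^3)$, and let $\mathbf m=\int_{\R^3}j_0\,dx$. Every weak solution satisfies
\begin{equation}\label{opt1}
\lim_{t\to\infty}t^{\frac34}\|u(t)\|_{L^2}=\sqrt{\tfrac23}\,(8\pi)^{-\frac34}|\mathbf m| .
\end{equation}
Moreover, the limit $Y_\infty=\lim_{t\to\infty}\int_{\R^6}(x+v)f(t)\,dxdv$ exists, and
\begin{equation}\label{expansion}
\big\|f(t)-M\Gamma_t\mu+\mu\,(Y_\infty+Mv)\cdot\nabla\Gamma_t\big\|_{L^1}=o(t^{-\frac12})\quad\text{as }t\to\infty.
\end{equation}
In particular,
\begin{equation}\label{opt2}
\lim_{t\to\infty}t^{\frac12}\|f(t)-M\Gamma_t\mu\|_{L^1}=\frac1{\sqrt\pi}\int_{\R^3}|Y_\infty+Mv|\,\mu(v)\,dv,
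\end{equation}
which is positive whenever $M>0$.
\end{thm}

\begin{rem}
The bounds in \eqref{class} may grow arbitrarily with $T$. Neither uniqueness nor further regularity of the weak solution is used. When $f_0=0$, the first estimate in \eqref{T1} is that of \cite{Wi}.
\end{rem}

\begin{rem}
An integrable divergence-free field has zero mean, so its Fourier transform is not bounded away from zero near the origin. The lower bound \eqref{opt1} therefore cannot come from $u_0$. It comes from the momentum which the particles hand over to the fluid.
\end{rem}

We now describe the proof. Its frame is the argument of \cite{HTZ}, which refines \cite{HK,CJ}. A time-weighted dissipation estimate and the conservation of mass control the time integral of the drag force in $L^1$. This closes Schonbek's Fourier splitting, and a comparison with the heat flow gives the lower bound.

Two obstacles appear for \eqref{main}. First, the Brownian term feeds the kinetic energy, and the only evident decreasing quantity is the free energy
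$$
\frac12\|u\|_{L^2}^2+\int_{\R^6}\Big(\frac{|v|^2}2+\log f\Big)f\,dxdv .
$$
It tends to $-\infty$ as the cloud spreads, and it bounds the energy and the total dissipation only by $C\log t$. The maximum principle bounds $f$ only by $Ce^{3t}$. Second, Fick's law predicts $F\approx-\nabla\rho$. This has size $t^{-1/2}$ in $L^1$ and is not integrable in time.

For the first obstacle we prove the linear estimate
$$
\|f(t+1)\|_{L^\infty}\le C\big(1+\|u\|_{L^2(t,t+1;L^6)}\big)^{30}\|f(t)\|_{L^1},
$$
which replaces $e^{3t}$ by a power of $\log t$. It combines Nash's method \cite{Na} with a hypoelliptic commutator in the spirit of \cite{Bo,Vi}. For the second obstacle we use that the fluid only sees $\PP F$, and that the solenoidal part of the current decays exponentially under the free Fokker-Planck flow. We show that $\PP F$ is controlled by
\begin{equation}\label{adef}
a(t)=\int_{\R^3}\rho|u|^2dx\le C\|\rho(t)\|_{L^{3/2}}\|\nabla u(t)\|_{L^2}^2 .
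\end{equation}
The same quantity measures the distance from $f$ to the free flow, by a variant of the Girsanov entropy bound (compare \cite{BRS}). Each interval $[T,2T]$ contains a long subinterval with very little dissipation, during which the cloud disperses. A dispersed cloud cannot excite the fluid again, and a continuity argument gives algebraic decay of $\|\rho\|_{L^{3/2}}$. This absorbs all logarithmic losses. The weighted argument can then be run with $\rho u$ in place of the full drag force.

Section \ref{S2} fixes the notation and contains the estimates for the linear kinetic equation. Theorem \ref{Th1} is proved in Section \ref{S3}, and Theorem \ref{Th2} in Section \ref{S4}.

\section{Preliminaries}\label{S2}

\subsection{Notations}
We write $\iint$ for integration over $\R^3_x\times\R^3_v$, and $\la\cdot,\cdot\ra$ for the $L^2$ pairing. We put $\la v\ra=(1+|v|^2)^{1/2}$, $\rho[h]=\int h\,dv$, $j[h]=\int vh\,dv$ and
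$$
\ell=\ell(t)=\log(e+t).
$$
The constants $C,c>0$ may depend on the data and on $\gamma$, but not on time. The exponent $N$ is absolute. All three may change from line to line. The Fourier transform is $\hat h(\xi)=\int e^{-ix\cdot\xi}h(x)\,dx$, and $\PP_\xi=I-\xi\otimes\xi/|\xi|^2$ is the symbol of $\PP$. Besides $a(t)$ from \eqref{adef}, we use
\begin{equation}\label{beta}
\tilde a(t)=e^{-t}+\int_0^te^{-(t-s)}a(s)\,ds,\qquad \beta(t)=\iint|u|\la v\ra f .
\end{equation}

\subsection{Auxiliary lemmas}
We use the embeddings $\dot H^1\subset L^6$, $H^{1/2}\subset L^3$ and $L^{6/5}\subset\dot H^{-1}$ in $\R^3$. The first lemma is classical. It follows by splitting the velocity integral at $|v|=R$ and optimizing in $R$.

\begin{lem}\label{lem1}
For $h\ge0$,
$$
\|\rho[h]\|_{L^{5/3}}\le C\|h\|_{L^\infty}^{\frac25}\Big(\iint|v|^2h\Big)^{\frac35},\qquad
\|\rho[|v|h]\|_{L^{5/4}}\le C\|h\|_{L^\infty}^{\frac15}\Big(\iint|v|^2h\Big)^{\frac45}.
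$$
\end{lem}

In particular, \eqref{class} implies $a\in L^1(0,T)$ and $F\in L^2(0,T;L^{6/5})$, so that \eqref{EI} makes sense.

Let $S(t)$ be the solution operator of $\eqref{main}_1$ with $u=0$. It is given by the classical Ornstein-Uhlenbeck kernel:
\begin{equation}\label{kernel}
\begin{gathered}
S(t)h(x,v)=\int_{\R^6} G_t(x,v;x',v')h(x',v')\,dx'dv',\\
G_t=\Gamma_{(1-e^{-2t})/2}(v-e^{-t}v')\;\Gamma_{t-2c_t}\big(x-x'-c_t(v+v')\big),\qquad c_t=\tanh\tfrac t2 .
\end{gathered}
\end{equation}

\begin{lem}\label{lem2}
For $t\ge1$,
\begin{equation}\label{free}
\|S(t)h\|_{L^\infty}+\|\rho[S(t)h]\|_{L^\infty}\le Ct^{-\frac32}\|h\|_{L^1},\qquad \|S(t)\nabla_vh\|_{L^1}\le Ct^{-\frac12}\|h\|_{L^1}.
\end{equation}
Suppose $(1+|x|+|v|)h\in L^1$, $\iint h=M$ and $\iint(x+v)h=Y$. Then, for each fixed $s\ge0$,
\begin{equation}\label{freeexp}
\big\|S(t-s)h-M\Gamma_t\mu+\mu\,(Y+Mv)\cdot\nabla\Gamma_t\big\|_{L^1}=o(t^{-\frac12})\quad\text{as }t\to\infty .
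\end{equation}
\end{lem}

\begin{proof}
For $t\ge1$ we have $t-2c_t\ge ct$. Hence the second factor of $G_t$ is at most $Ct^{-3/2}$, and $\|\nabla_{v'}G_t\|_{L^1_{x,v}}\le Ct^{-1/2}$. This proves \eqref{free}.

For $t\ge 2s+2$, formula \eqref{kernel} shows that $G_{t-s}$ differs from $\mu(v)\Gamma_t(x-z)$, where $z=x'+v'+v$, by at most $C_st^{-1}(1+|v'|)$ in $L^1_{x,v}$. In addition,
$$
t^{\frac12}\|\Gamma_t(\cdot-z)-\Gamma_t+z\cdot\nabla\Gamma_t\|_{L^1}\le C\min\{|z|,\,t^{-\frac12}|z|^2\}.
$$
We integrate against $\mu(v)|h(x',v')|$ and obtain \eqref{freeexp} by dominated convergence.
\end{proof}

If $u$ is smooth and compactly supported, then $\eqref{main}_1$ and its adjoint preserve positivity and the Schwartz class. The next estimate involves only a norm of $u$ which the viscous dissipation controls.

\begin{lem}\label{lem3}
Let $u\in C_c^\infty([0,1]\times\R^3)$ and $B=\|u\|_{L^2(0,1;L^6)}$. The solutions of $\eqref{main}_1$ satisfy
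$$
\|f(1)\|_{L^\infty}\le C(1+B)^{30}\|f(0)\|_{L^1}
$$
with an absolute constant $C$.
\end{lem}

\begin{proof}
Consider a Schwartz solution of
\begin{equation}\label{heq}
h_t+v\cdot\nabla_xh+(b(t,x)-\kappa v)\cdot\nabla_vh=\Delta_vh,\qquad 0\le t\le\tfrac12,
\end{equation}
where $\kappa=\pm1$, $b$ is smooth and compactly supported, $\|b\|_{L^2(0,1/2;L^6)}\le B$ and $\|h(0)\|_{L^1}=1$. We claim that
\begin{equation}\label{L12}
\|h(\tfrac12)\|_{L^2}\le C(1+B)^{15}.
\end{equation}
Since $b$ does not depend on $v$,
\begin{equation}\label{hL2}
\|h(t)\|_{L^1}\le e^{3t},\qquad \frac d{dt}\|h\|_{L^2}^2+2\|\nabla_vh\|_{L^2}^2=-3\kappa\|h\|_{L^2}^2 .
\end{equation}
In this proof $\hat h(\xi,\eta)$ is the unitary Fourier transform in $(x,v)$. It solves
$$
\hat h_t-\xi\cdot\nabla_\eta\hat h+\kappa\dv_\eta(\eta\hat h)+|\eta|^2\hat h=-\widehat{b\cdot\nabla_vh}.
$$
The multiplier $m(\xi,\eta)=\la\xi\ra^{-3/2}\la\eta\ra^{-1}\xi\cdot\eta$ satisfies
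$$
|m|\le\la\xi\ra^{-\frac12},\qquad |\eta\cdot\nabla_\eta m|\le1,\qquad \xi\cdot\nabla_\eta m\ge\omega:=\frac{|\xi|^2}{\la\xi\ra^{3/2}\la\eta\ra^3}.
$$
The first bound and $H^{1/2}\subset L^3$ give
$$
|\la b\cdot\nabla_vh,m(D)h\ra|\le\|b\|_{L^6}\|\nabla_vh\|_{L^2}\|m(D)h\|_{L^2_vL^3_x}\le C\|b\|_{L^6}\|\nabla_vh\|_{L^2}\|h\|_{L^2}.
$$
After integrating by parts in $\eta$, we find
\begin{equation}\label{comm}
\frac d{dt}\int m|\hat h|^2+\int\omega|\hat h|^2\le C\|h\|_{L^2}^2+2\|\nabla_vh\|_{L^2}^2+C\|b\|_{L^6}\|\nabla_vh\|_{L^2}\|h\|_{L^2}.
\end{equation}
Put $\varepsilon=\frac1{4(1+B)}$ and $\mathcal L=\|h\|_{L^2}^2+\varepsilon\int m|\hat h|^2$, which is comparable to $\|h\|_{L^2}^2$. By \eqref{hL2}, \eqref{comm} and Young's inequality,
$$
\mathcal L'+\varepsilon\int\big(\la\eta\ra^2+\omega\big)|\hat h|^2\le C\big(1+\varepsilon^2\|b\|_{L^6}^2\big)\mathcal L .
$$
For $|\xi|\ge1$ we have $(\la\eta\ra^2)^{3/5}\omega^{2/5}\ge c|\xi|^{1/5}$. Thus $\la\eta\ra^2+\omega\ge c|(\xi,\eta)|^{1/5}$ on $\R^6$. Since $|\hat h|\le C$, the last integral is at least $cr^{1/5}(\|h\|_{L^2}^2-Cr^6)$ for every $r>0$. The choice $2Cr^6=\|h\|_{L^2}^2$ yields
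$$
\mathcal L'+c\varepsilon\mathcal L^{\frac{31}{30}}\le C\big(1+\varepsilon^2\|b\|_{L^6}^2\big)\mathcal L .
$$
As $\varepsilon B\le1$, the coefficient on the right has a bounded time integral. Hence $\mathcal L(t)\le C(\varepsilon t)^{-30}$, which proves \eqref{L12}.

The function $e^{-3t}f$ solves \eqref{heq} with $\kappa=1$ and $b=u$. So the evolution from $0$ to $\frac12$ maps $L^1$ to $L^2$ with norm at most $C(1+B)^{15}$. If $\varphi$ solves the adjoint equation
\begin{equation}\label{adj}
\varphi_t+v\cdot\nabla_x\varphi+(u-v)\cdot\nabla_v\varphi+\Delta_v\varphi=0,
\end{equation}
then $\varphi(1-t,-x,v)$ solves \eqref{heq} with $\kappa=-1$ and $b=-u(1-t,-x)$. By duality, the evolution from $\frac12$ to $1$ maps $L^2$ to $L^\infty$ with the same bound. The lemma follows by composition.
\end{proof}

In the remaining lemmas, $u$ and $f$ satisfy \eqref{class}, and $f$ is a distributional solution of $\eqref{main}_1$ with a datum as in \eqref{data}. The fluid equation is not used.

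\begin{lem}\label{lem4}
After a modification on a null set of times, $\la v\ra f\in C([0,\infty);L^1)$, $\|f(t)\|_{L^1}=M$, $\|f(t)\|_{L^\infty}\le e^{3t}\|f_0\|_{L^\infty}$, and $\iint(|x|+|v|^2)f(t)$ is locally bounded. Moreover:

\noindent(1) For $t\ge0$,
\begin{equation}\label{entropy}
\frac14\iint|v|^2f(t)+\int_0^t\la F,u\ra\,ds\le C\ell(t)+\frac1{1+t}\int_0^t\iint|v|f(s)\,ds .
\end{equation}
(2) For $t\ge0$ and $\lambda\ge0$,
\begin{equation}\label{ultra}
\|f(t+1)\|_{L^\infty}\le e^3\lambda+C\big(1+\|u\|_{L^2(t,t+1;L^6)}\big)^{30}\|(f(t)-\lambda)_+\|_{L^1}.
\end{equation}
(3) For $0\le s\le t$, $g=S(t-s)f(s)$ and $A=\int_s^ta\,d\tau$,
\begin{equation}\label{girs}
\iint\frac{(f(t)-g)^2}{f(t)+g}\le A,\qquad \|f(t)-g\|_{L^1}^2\le2MA,\qquad\|(f(t)-2g)_+\|_{L^1}\le3A .
\end{equation}
(4) For $t\ge2$ and $0\le s\le t/2$,
\begin{equation}\label{duh}
\|f(t)-S(t-s)f(s)\|_{L^1}\le C\Big(\int_{t/2}^ta\,d\tau\Big)^{\frac12}+Ct^{-\frac12}\int_s^{t/2}\|\rho u\|_{L^1}\,d\tau .
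\end{equation}
\end{lem}

\begin{proof}
Fix $T>0$. Choose $u^n\in C_c^\infty([0,T]\times\R^3)$ with $u^n\to u$ in $L^2(0,T;L^6)$. Choose positive Schwartz functions $f_0^n\le\|f_0\|_{L^\infty}+\frac1n$ such that $(1+|x|+|v|^2)(f_0^n-f_0)\to0$ in $L^1$. Let $f^n$ be the corresponding solutions of $\eqref{main}_1$. They conserve mass, and $\|f^n(t)\|_{L^\infty}\le e^{3t}\|f_0^n\|_{L^\infty}$. By Lemma \ref{lem1},
$$
\frac d{dt}\iint|v|^2f^n\le C+2\|u^n\|_{L^6}\|j^n\|_{L^{6/5}}\le C_T(1+\|u^n\|_{L^6})\Big(1+\iint|v|^2f^n\Big).
$$
Also
\begin{equation}\label{xmom}
\iint|x|f^n(t)\le\iint|x|f_0^n+\int_0^t\iint|v|f^n\,ds .
\end{equation}
Hence $\iint(|x|+|v|^2)f^n\le C_T$.

Let $\varphi$ solve \eqref{adj} on $[0,t]$ with $u^n$ in place of $u$ and with a Schwartz final value of $L^2$ norm one. Its energy estimate reads $\|\varphi(0)\|_{L^2}+\|\nabla_v\varphi\|_{L^2((0,t)\times\R^6)}\le C_T$. We take $f$ weakly continuous in time and test the equations of $f$ and $f^n$ with $\varphi$. This gives
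$$
\|(f-f^n)(t)\|_{L^2}^2\le C_T\|f_0-f_0^n\|_{L^2}^2+C_T\int_0^T\|f\|_{L^\infty}\|\rho\|_{L^{3/2}}\|u-u^n\|_{L^6}^2\,ds\longrightarrow0 .
$$
The moment bounds pass to $f$ and imply $\la v\ra f^n\to\la v\ra f$ in $C([0,T];L^1)$. This proves the first assertions. By Lemma \ref{lem1} and interpolation, $\rho^n\to\rho$ in $L^1\cap L^{3/2}$ and $j^n\to j$ in $L^{6/5}$, uniformly on $[0,T]$. So the quantities $a$, $\la F,u\ra$ and $\|\rho u\|_{L^1}$ of the approximations converge in $L^1(0,T)$. By lower semicontinuity, it suffices to prove (1)--(4) for $(f^n,u^n)$. We drop the index $n$.

(1) Integration by parts gives
$$
\frac d{dt}\iint\Big(\log f+\frac{|v|^2}2\Big)f+\la F,u\ra=-\iint\frac{|\nabla_vf+(v-u)f|^2}f\le0 .
$$
Let $\nu=(1+t)^{-3}\exp(-\frac{|x|}{1+t}-\frac{|v|^2}4)$, whose integral does not depend on $t$. From $f\log f\ge f\log\nu-\nu$ we get
$$
\iint f\log f\ge-C\ell(t)-\frac1{1+t}\iint|x|f-\frac14\iint|v|^2f .
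$$
These two inequalities and \eqref{xmom} give \eqref{entropy}.

(2) Write $f(t)=\min\{f(t),\lambda\}+(f(t)-\lambda)_+$. Apply the maximum principle to the evolution of the first part and Lemma \ref{lem3} to that of the second.

(3) Let $g(\tau)=S(\tau-s)f(s)$, $p=f+g$ and $r=(f-g)/p\in[-1,1]$. The function $pr^2$ is homogeneous of degree one in $(f,g)$, so the transport and friction terms do not change its integral. Therefore
$$
\frac d{d\tau}\iint pr^2=-2\iint p|\nabla_vr|^2+2\iint f(1-r)\,u\cdot\nabla_vr\le\frac12\iint\frac{f^2}{p}(1-r)^2|u|^2\le a(\tau),
$$
because $f(1-r)^2/p=\frac12(1+r)(1-r)^2\le1$. This is the first inequality in \eqref{girs}. The second follows from the Cauchy-Schwarz inequality. The third holds because $f+g\le3(f-g)$ where $f\ge2g$.

(4) We bound $f(t)-S(t/2)f(t/2)$ by \eqref{girs}, and we apply \eqref{free} to
$$
S(t/2)f(t/2)-S(t-s)f(s)=-\int_s^{t/2}S(t-\tau)\dv_v(uf)(\tau)\,d\tau .
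$$
This proves \eqref{duh}.
\end{proof}

The functions $\la v\ra^2f$ and $|u|\la v\ra f$ are integrable on $(0,T)\times\R^6$. So we may test $\eqref{main}_1$, between any two times, with every smooth $\varphi$ such that
$$
|\varphi|+|\varphi_t|+\la v\ra|\nabla_{x,v}\varphi|+|\nabla_v^2\varphi|\le C\la v\ra^2 .
$$
To see this, cut off $\varphi$ in $x$ and $v$, and remove the cutoff in $x$ first. The next two lemmas use such test functions.

\begin{lem}\label{lem5}
For $1\le L\le t$,
$$
\iint_{|v|\ge2L}|v|^2f(t)\le Ce^{-\frac L4}\iint\la v\ra^2f(t-L)+C\int_{t-L}^ta\,d\tau .
$$
\end{lem}

\begin{proof}
Put $y=\la v\ra-L$, $\phi=\log(1+e^y)$ and $\zeta=e^y/(1+e^y)$. Then
$$
|\nabla\phi|\le\zeta\le\min\{1,\phi\},\qquad\Delta\phi\le4\zeta,\qquad \phi\le\min\{e^y,\la v\ra,2\zeta\la v\ra\}.
$$
Consequently
$$
(\Delta_v-v\cdot\nabla_v)\phi^2\le\zeta\phi\,(12-2\la v\ra)\le-\tfrac12\phi^2+Ce^{-2L},\qquad u\cdot\nabla_v\phi^2\le\tfrac14\phi^2+4|u|^2 .
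$$
Testing with $\phi^2$ gives $\frac d{dt}\iint\phi^2f+\frac14\iint\phi^2f\le4a+CMe^{-2L}$. We integrate over $[t-L,t]$ and use $\phi\ge|v|/2$ for $|v|\ge2L$.
\end{proof}

The last lemma separates the solenoidal part of the current from its slowly decaying gradient part.

\begin{lem}\label{lem6}
(1) For $s\ge0$ and $L\ge1$,
$$
\|\PP j[S(L)f(s)]\|_{\dot H^{-1}}\le Ce^{-L}\iint|v|f(s).
$$
(2) For $0<|\xi|\le1$ we have $\PP_\xi\hat F=-\partial_tJ+\mathcal R$, where $J(0,\xi)=\PP_\xi\widehat{j_0}(\xi)$ and
$$
|J(t,\xi)|^2\le C\tilde a(t),\qquad\int_0^t\big(|\xi||J|+|\mathcal R|\big)\,ds\le C|\xi|\Big(1+\int_0^t\beta\,ds\Big).
$$
\end{lem}

\begin{proof}
Let $\theta(\tau)=1-e^{-\tau}$, $\sigma(\tau)=\int_0^\tau\theta^2\,d\tau'\le\tau$, and
$$
\Phi_\tau(x,v)=\exp\big(-\tau-\sigma(\tau)|\xi|^2-i\xi\cdot(x+\theta(\tau)v)\big)\,\PP_\xi v .
$$
Since $\PP_\xi\xi=0$, we have $\Delta_v\Phi_\tau=-\theta^2|\xi|^2\Phi_\tau$. Using $\theta'=1-\theta$, we check that
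$$
\partial_\tau\Phi_\tau=(v\cdot\nabla_x-v\cdot\nabla_v+\Delta_v)\Phi_\tau .
$$
Testing $\eqref{main}_1$ with $\Phi_{t-s}$ therefore gives
\begin{equation}\label{trans}
\PP_\xi\widehat{j}(t,\xi)=\iint\Phi_tf_0+\int_0^t\iint f(s)\,(u(s)\cdot\nabla_v)\Phi_{t-s}\,ds .
\end{equation}
For the free solution with datum $f(s)$, at time $L$, the right-hand side is bounded by $e^{-L-\sigma(1)|\xi|^2}\iint|v|f(s)$. As $|\xi|^{-2}$ is locally integrable in $\R^3$, this proves (1).

For (2), define
$$
J(t,\xi)=e^{-t}\PP_\xi\widehat{j_0}+\int_0^te^{-(t-s)}\PP_\xi\widehat{\rho u}(s)\,ds,\qquad\mathcal R=\PP_\xi\widehat{j}-J .
$$
Then $\partial_tJ+J=\PP_\xi\widehat{\rho u}$, which gives the decomposition. The bounds for $J$ follow from $\|\rho u\|_{L^1}\le\min\{(Ma)^{1/2},\beta\}$. For $|\xi|\le1$,
$$
\begin{aligned}
|\Phi_\tau-e^{-\tau-i\xi\cdot x}\PP_\xi v|&\le C|\xi|e^{-\frac\tau2}\la v\ra^2,\\
|(u\cdot\nabla_v)\Phi_\tau-e^{-\tau-i\xi\cdot x}\PP_\xi u|&\le C|\xi|e^{-\frac\tau2}|u|\la v\ra .
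\end{aligned}
$$
Thus \eqref{trans} yields $|\mathcal R(t,\xi)|\le C|\xi|\big(e^{-t/2}+\int_0^te^{-(t-s)/2}\beta(s)\,ds\big)$. An integration in time finishes the proof.
\end{proof}

\section{Global weak solutions and upper bounds for the decay rates}\label{S3}

We begin with existence. This is essentially known \cite{CKL,DSWY}. We recall the construction, which is Leray's \cite{Le}, because we need \eqref{EI} for almost every initial time.

\begin{thm}\label{exist}
Under \eqref{data}, the problem \eqref{main}-\eqref{ID} has a weak solution.
\end{thm}

\begin{proof}
Let $\chi_n$ be an even, compactly supported mollifier in $x$, and let $\bar u^n=\chi_n*u^n$. Replace $u$ by $\bar u^n$ in the kinetic equation, the convection term by $\bar u^n\cdot\nabla u^n$, and the force by $\chi_n*F^n$, where $F^n=j^n-\rho^n\bar u^n$. By \eqref{kernel}, $S(\tau)\nabla_v$ has norm at most $C\tau^{-1/2}$ on $L^1(\la v\ra^2dxdv)$ for $\tau\le1$. Hence the contraction principle gives a local solution with $(f^n,u^n)$ continuous in $L^1(\la v\ra^2dxdv)\times L^2$. It satisfies $0\le f^n\le e^{3t}\|f_0\|_{L^\infty}$, \eqref{xmom} and
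$$
\frac12\frac d{dt}\Big(\|u^n\|_{L^2}^2+\iint|v|^2f^n\Big)+\|\nabla u^n\|_{L^2}^2+\iint|v-\bar u^n|^2f^n=3M .
$$
So it is global, and it is bounded in the spaces of \eqref{class} uniformly in $n$.

We have $|F^n|^2\le\rho^n\int|v-\bar u^n|^2f^ndv$ and $\int_{|x|>R}\rho^ndx\le C_T/R$. Hence $F^n$ is bounded in $L^2(0,T;L^1\cap L^{5/4})$, and its norm in $L^2(0,T;L^{6/5}(|x|>R))$ tends to zero as $R\to\infty$, uniformly in $n$. On $(0,T)\times\R^3$, the velocity is bounded in $L^2\cap L^3$, the pressure due to the convection term is bounded in $L^{3/2}$, and the pressure due to the force is bounded in $L^2$. The fluid energy identity, localized to $|x|>R\ge1$, gives
$$
\int_{|x|>2R}|u^n(t)|^2dx\le\int_{|x|>R}|u_0|^2dx+\frac{C_T}R+C_T\|\chi_n*F^n\|_{L^2(0,T;L^{6/5}(|x|>R))}.
$$
With the Aubin-Lions lemma, we obtain a subsequence such that $u^n\to u$ in $C_w([0,T];L^2)$, both $u^n$ and $\bar u^n$ converge to $u$ in $L^2(0,T;L^2\cap L^5)$, and $u^n(s)\to u(s)$ in $L^2$ for almost every $s$. We may also assume that $f^n$, $\rho^n$ and $j^n$ converge weakly-$*$ to $f$, $\rho[f]$ and $j[f]$ in $L^\infty$, $L^\infty(0,T;L^{5/3})$ and $L^\infty(0,T;L^{5/4})$. These convergences allow us to pass to the limit in the equations and in $\int_s^t\la F^n,\bar u^n\ra\,d\tau$. The energy identity for $u^n$ then gives \eqref{EI}. A diagonal argument in $T$ ends the proof.
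\end{proof}

From now on $(f,u)$ is an arbitrary weak solution, and \eqref{data} and \eqref{heat} hold. We first show that the basic quantities grow at most like a power of the logarithm.

\begin{prop}\label{p1}
For $t\ge0$,
\begin{gather}
\|u(t)\|_{L^2}^2+\iint|v|^2f(t)+\int_0^t\|\nabla u\|_{L^2}^2\,ds\le C\ell(t),\label{log1}\\
\|f(t)\|_{L^\infty}+\|\rho(t)\|_{L^{5/3}}+\|\rho(t)\|_{L^{3/2}}+\int_0^ta\,ds\le C\ell(t)^N.\label{log2}
\end{gather}
\end{prop}

\begin{proof}
Let $E(t)$ be the supremum over $[0,t]$ of the left-hand side of \eqref{log1}. It is finite. Adding \eqref{entropy} to \eqref{EI} with $s=0$, we get $E(t)\le C\ell(t)+CE(t)^{1/2}$. This proves \eqref{log1}. Now \eqref{ultra} with $\lambda=0$ gives $\|f(t)\|_{L^\infty}\le C\ell^{15}$ for $t\ge1$, and $f$ is bounded for $t\le1$. The other bounds follow from Lemma \ref{lem1}, the conservation of mass and \eqref{adef}.
\end{proof}

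Next we control the density and the solenoidal part of the drag force by the recent history of $a$.

\begin{prop}\label{p2}
For $1\le H\le t$,
\begin{equation}\label{rhoest}
\|\rho(t)\|_{L^{3/2}}\le CH^{-\frac12}+C\ell(t)^N\Big(\int_{t-H}^ta\,ds\Big)^{\frac1{12}}.
\end{equation}
Fix $T_1\ge6$ such that $40\ell(t)\le t/2$ for $t\ge T_1$. For almost every $t\ge T_1$,
\begin{equation}\label{Fest}
\|\PP F(t)\|_{\dot H^{-1}}^2\le C\ell(t)^N\Big(a(t)+\int_{t-40\ell(t)}^ta\,ds\Big)+Ct^{-8}.
\end{equation}
\end{prop}

\begin{proof}
Let $g=S(H)f(t-H)$. By \eqref{free}, $\|\rho[g]\|_{L^{3/2}}\le CH^{-1/2}$ and $\|\rho[g]\|_{L^{5/3}}\le C$. By interpolation,
$$
\|\rho(t)-\rho[g]\|_{L^{3/2}}\le\|f(t)-g\|_{L^1}^{\frac16}\|\rho(t)-\rho[g]\|_{L^{5/3}}^{\frac56}.
$$
So \eqref{rhoest} follows from \eqref{girs} and \eqref{log2}.

For \eqref{Fest}, put $L=40\ell(t)$, $g=S(L)f(t-L)$ and $A=\int_{t-L}^ta\,ds$. We decompose
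$$
F(t)=j[g]-\rho u+\int_{|v|<2L}v(f-g)\,dv+\int_{|v|\ge2L}v(f-g)\,dv .
$$
By Lemma \ref{lem6}(1) and \eqref{log1}, $\|\PP j[g]\|_{\dot H^{-1}}\le Ct^{-4}$. We estimate the other three terms in $L^{6/5}$. H\"older's inequality, \eqref{girs} and \eqref{log2} give
$$
\begin{gathered}
\|\rho u\|_{L^{6/5}}^2\le\|\rho\|_{L^{3/2}}\,a(t)\le C\ell^Na(t),\\
\Big\|\int_{|v|<2L}v(f-g)\,dv\Big\|_{L^{6/5}}^2\le4L^2\|\rho+\rho[g]\|_{L^{3/2}}\iint\frac{(f-g)^2}{f+g}\le C\ell^NA .
\end{gathered}
$$
For the last term, let $h=(f(t)+g)\mathbf 1_{|v|\ge2L}$ and $K=\iint|v|^2h$. We apply Lemma \ref{lem5} to $f$ and to the free solution, and use \eqref{log1}. This gives $K\le C(A+t^{-9})$, and also $K\le C\ell$. By \eqref{free} and \eqref{log2}, $\|h\|_{L^\infty}\le C\ell^N$. Lemma \ref{lem1} now yields
$$
\|\rho[|v|h]\|_{L^{6/5}}^2\le\|\rho[|v|h]\|_{L^1}^{\frac13}\|\rho[|v|h]\|_{L^{5/4}}^{\frac53}\le C\ell^NK^{\frac53}\le C\ell^N(A+t^{-9}).
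$$
The sum of these estimates is \eqref{Fest}.
\end{proof}

We compare $u$ with the heat flow of the total momentum. Set
$$
w(t)=e^{t\Delta}\PP(u_0+j_0),\qquad q=u-w,\qquad \mathcal Q(t)=1+\int_0^t\big(\|u\|_{L^2}^2+\beta\big)\,ds .
$$
Since $j_0\in L^1$ and $\gamma\le\frac34$, condition \eqref{heat} implies
\begin{equation}\label{west}
\|w(t)\|_{L^2}+t^{\frac34}\|w(t)\|_{L^\infty}\le Ct^{-\gamma}\quad(t\ge1),\qquad\int_1^\infty\|\nabla w\|_{L^2}^2\,dt\le C .
\end{equation}
Hence, for $t\ge1$,
\begin{equation}\label{aq}
a(t)\le Ct^{-2\gamma-\frac32}+C\|\rho(t)\|_{L^{3/2}}\|\nabla q(t)\|_{L^2}^2 .
\end{equation}
By Proposition \ref{p1} and the Cauchy-Schwarz inequality, we also have for $t\ge0$
\begin{equation}\label{crude}
\beta\le C(\ell a)^{\frac12},\qquad\tilde a\le C\ell^N,\qquad\mathcal Q(t)\le C\ell^N(1+t).
\end{equation}

\begin{prop}\label{p3}
For almost every $s\ge1$ and all $t\ge s$,
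\begin{equation}\label{qen}
\|q(t)\|_{L^2}^2+\int_s^t\|\nabla q\|_{L^2}^2\,d\tau\le\|q(s)\|_{L^2}^2+C\int_s^t\Big(\ell(\tau)\tau^{-2\gamma-\frac32}+\|\PP F\|_{\dot H^{-1}}^2\Big)d\tau .
\end{equation}
For $t\ge1$ and $0<r\le1$,
\begin{equation}\label{split}
\|q(t)\|_{L^2}^2\le r^{-2}\|\nabla q(t)\|_{L^2}^2+Cr^3\tilde a(t)+Cr^5\mathcal Q(t)^2 .
\end{equation}
\end{prop}

\begin{proof}
For $t>0$ the field $w$ is divergence-free and smooth with values in every $H^k$. So it is a test function for the fluid equation, and
$$
\frac d{dt}\la u,w\ra=-2\la\nabla u,\nabla w\ra+\la u\cdot\nabla w,u\ra+\la F,w\ra .
$$
Here $\la u\cdot\nabla w,u\ra=-\la u\cdot\nabla q,w\ra$. We subtract this identity from the sum of \eqref{EI} and the energy identity of $w$, and get
$$
\frac12\|q(t)\|_{L^2}^2+\int_s^t\|\nabla q\|_{L^2}^2\,d\tau\le\frac12\|q(s)\|_{L^2}^2+\int_s^t\big(\la u\cdot\nabla q,w\ra+\la F,q\ra\big)d\tau .
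$$
The last integrand is at most $(\|u\|_{L^2}\|w\|_{L^\infty}+\|\PP F\|_{\dot H^{-1}})\|\nabla q\|_{L^2}$. Young's inequality, \eqref{log1} and \eqref{west} give \eqref{qen}.

By Duhamel's formula,
$$
\hat u(t,\xi)=e^{-t|\xi|^2}\hat u_0+\int_0^te^{-(t-s)|\xi|^2}\PP_\xi\big(\hat F-i\,\widehat{u\otimes u}\,\xi\big)ds .
$$
For $|\xi|\le1$ we insert Lemma \ref{lem6}(2) and integrate by parts in $s$. The boundary term at $s=0$ is the contribution of $j_0$ to $\hat w$. Hence
$$
\hat q(t,\xi)=-J(t,\xi)+\int_0^te^{-(t-s)|\xi|^2}\big(|\xi|^2J+\mathcal R-i\,\PP_\xi\widehat{u\otimes u}\,\xi\big)ds,
$$
and $|\hat q(t,\xi)|^2\le C\tilde a(t)+C|\xi|^2\mathcal Q(t)^2$. We integrate this over $|\xi|\le r$ and bound the region $|\xi|>r$ by the gradient. This proves \eqref{split}.
\end{proof}

The following proposition is the step that replaces a smallness assumption.

\begin{prop}\label{p4}
For $t\ge0$,
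\begin{equation}\label{disp}
\|\rho(t)\|_{L^{3/2}}\le C(1+t)^{-\frac1{100}}.
\end{equation}
\end{prop}

\begin{proof}
Let $T$ be large and $H=T^{1/2}$. In this proof $\ell=\ell(4T)$, and we assume $T\ge T_1$ and $40\ell\le H$.

By \eqref{log1} and \eqref{west}, $\int_T^{2T}\|\nabla q\|_{L^2}^2dt\le C\ell$. So there is an interval $[t_0,t_0+3H]\subset[T,2T]$ such that
\begin{equation}\label{quiet}
\int_{t_0}^{t_0+3H}\|\nabla q\|_{L^2}^2\,dt\le C\ell\,T^{-\frac12}.
\end{equation}
Choose $t_1\in[t_0+2H,t_0+3H]$ such that \eqref{qen} holds with $s=t_1$ and $\|\nabla q(t_1)\|_{L^2}^2\le C\ell/T$. By \eqref{split} with $r=T^{-3/7}$ and \eqref{crude},
\begin{equation}\label{start}
\|q(t_1)\|_{L^2}^2\le C\ell^NT^{-\frac17}.
\end{equation}

Let $y(t)=\int_{t_0}^t\|\nabla q\|_{L^2}^2ds$. Suppose that some $t\in[t_1,4T]$ satisfies the a priori assumption
\begin{equation}\label{apriori}
y(t)\le T^{-\frac18}.
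\end{equation}
Then \eqref{aq} and \eqref{log2} give $\int_{t_0}^ta\,ds\le C\ell^NT^{-1/8}$. By \eqref{rhoest}, for large $T$,
\begin{equation}\label{dilute}
\|\rho(s)\|_{L^{3/2}}\le CT^{-\frac14}+C\ell^NT^{-\frac1{96}}\le T^{-\frac1{100}},\qquad t_0+H\le s\le t .
\end{equation}
We return to \eqref{aq} with this information and obtain the better bound
$$
\int_{t_0+H}^ta\,ds\le CT^{-\frac18-\frac1{100}}.
$$
Since $t_1-40\ell\ge t_0+H$, estimate \eqref{Fest} and Fubini's theorem give
$$
\int_{t_1}^t\|\PP F\|_{\dot H^{-1}}^2\,ds\le C\ell^NT^{-\frac18-\frac1{100}}.
$$
We insert this and \eqref{start} in \eqref{qen}, and add \eqref{quiet}. For large $T$ the result is
$$
y(t)\le C\ell^N\big(T^{-\frac17}+T^{-\frac18-\frac1{100}}\big)\le\tfrac12T^{-\frac18}.
$$

The function $y$ is continuous, and \eqref{apriori} holds at $t_1$ by \eqref{quiet}. Hence \eqref{apriori} holds up to $t=4T$, and \eqref{dilute} holds on $[2T,4T]$. This is true for all $T$ above a threshold which depends only on the data. Bounded times are covered by \eqref{log2}, so \eqref{disp} follows.
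\end{proof}

The viscous term can now absorb the drag force, and we can close the weighted estimates.

\begin{prop}\label{p5}
For $t\ge1$,
\begin{equation}\label{final}
\|q(t)\|_{L^2}^2+\int_t^\infty\|\nabla q\|_{L^2}^2\,ds\le C\ell(t)^Nt^{-2\gamma-\frac12},\qquad\int_t^\infty a\,ds\le Ct^{-2\gamma-\frac12}.
\end{equation}
\end{prop}

\begin{proof}
Fix $t_*\in[T_1,T_1+1]$ such that \eqref{qen} holds with $s=t_*$. Multiply \eqref{qen} by $3s^2$, integrate over $s\in(t_*,t)$, and add $t_*^3$ times the inequality with $s=t_*$. This gives
$$
t^3\|q(t)\|_{L^2}^2+\int_{t_*}^ts^3\|\nabla q\|_{L^2}^2ds\le C+\int_{t_*}^t3s^2\|q\|_{L^2}^2ds+C\int_{t_*}^ts^3\big(\ell s^{-2\gamma-\frac32}+\|\PP F\|_{\dot H^{-1}}^2\big)ds .
$$
By \eqref{split} with $r^2=6/s$,
$$
3s^2\|q(s)\|_{L^2}^2\le\tfrac12s^3\|\nabla q(s)\|_{L^2}^2+Cs^{\frac12}\tilde a(s)+Cs^{-\frac12}\mathcal Q(s)^2 .
$$
The time integral in \eqref{Fest} has length $40\ell$ and involves only comparable times. So Fubini's theorem, \eqref{beta} and \eqref{log2}, followed by \eqref{aq} and \eqref{disp}, give
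$$
\begin{aligned}
\int_{t_*}^t\big(s^{\frac12}\tilde a+s^3\|\PP F\|_{\dot H^{-1}}^2\big)ds
&\le C+C\int_{t_*}^ts^3\ell(s)^Na(s)\,ds\\
&\le C\ell(t)^Nt^{\frac52-2\gamma}+C\int_{t_*}^t\ell(s)^Ns^{-\frac1{100}}\,s^3\|\nabla q\|_{L^2}^2\,ds .
\end{aligned}
$$
The factor $\ell(s)^Ns^{-1/100}$ tends to zero. Beyond a fixed time, the last integral is therefore absorbed by the dissipation, and its remaining part is bounded. We conclude that, for $t\ge1$,
\begin{equation}\label{weighted}
t^3\|q(t)\|_{L^2}^2+\int_1^ts^3\|\nabla q\|_{L^2}^2\,ds\le C\ell^Nt^{\frac52-2\gamma}+Ct^{\frac12}\mathcal Q(t)^2 .
\end{equation}

Suppose now that, for some $\kappa\in[0,\gamma]$,
\begin{equation}\label{Qk}
\mathcal Q(t)\le C\ell^Nt^{1-\kappa},\qquad t\ge1 .
\end{equation}
Then \eqref{weighted}, \eqref{aq} and \eqref{disp} yield
\begin{equation}\label{dyadic}
\|q(t)\|_{L^2}^2+\int_t^{2t}\|\nabla q\|_{L^2}^2\,ds\le C\ell^Nt^{-2\kappa-\frac12},\qquad\int_t^{2t}a\,ds\le Ct^{-2\kappa-\frac12}.
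\end{equation}
In the second inequality the factor $t^{-1/100}$ has removed the logarithms. By \eqref{west}, \eqref{crude} and the Cauchy-Schwarz inequality,
$$
\|u(t)\|_{L^2}^2\le Ct^{-2\gamma}+C\ell^Nt^{-2\kappa-\frac12},\qquad\int_t^{2t}\beta\,ds\le C\Big(\ell\,t\int_t^{2t}a\,ds\Big)^{\frac12}\le C\ell\,t^{\frac14}.
$$
We sum over dyadic intervals and use $\gamma\le\frac34$. It follows that \eqref{Qk} holds with $\kappa$ replaced by $\min\{\gamma,2\kappa+\frac12\}$.

By \eqref{crude}, we may start from $\kappa=0$. After two steps we reach $\kappa=\gamma$. Summing \eqref{dyadic} over the intervals $[2^kt,2^{k+1}t]$, $k\ge0$, proves \eqref{final}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Th1}}]
Existence is Theorem \ref{exist}. The estimates \eqref{T1} follow from \eqref{final} and \eqref{west}. Since $\|w(t)\|_{L^2}\to0$ by dominated convergence in Fourier variables, we have $\|u(t)\|_{L^2}\to0$ also when $\gamma=0$.

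By \eqref{final} and \eqref{west}, $u\in L^2(0,\infty;L^6)$. For $t\ge2$, let $g=S(t/2)f(t/2)$ and $\lambda=2\|g\|_{L^\infty}$. Then \eqref{ultra}, \eqref{free}, \eqref{girs} and \eqref{final} give
$$
\|f(t+1)\|_{L^\infty}\le Ct^{-\frac32}+C\int_{t/2}^ta\,ds\le Ct^{-\frac32}+Ct^{-2\gamma-\frac12}.
$$
With \eqref{log2} for bounded times, this is the first part of \eqref{T2}.

The conservation of mass and \eqref{final} imply, for $t\ge1$,
\begin{equation}\label{rhou}
\int_t^{2t}\|\rho u\|_{L^1}\,ds\le\Big(Mt\int_t^{2t}a\,ds\Big)^{\frac12}\le Ct^{\frac14-\gamma}.
\end{equation}
By \eqref{freeexp}, $\|S(t)f_0-M\Gamma_t\mu\|_{L^1}\le Ct^{-1/2}$. Hence \eqref{duh} with $s=0$ gives
$$
\|f(t)-M\Gamma_t\mu\|_{L^1}\le Ct^{-\gamma-\frac14}+Ct^{-\frac12}\Big(1+\sum_{1\le2^k\le t}2^{k(\frac14-\gamma)}\Big).
$$
This is the second part of \eqref{T2}. Its case $\gamma=0$ completes the proof of \eqref{T0}.
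\end{proof}

\section{Optimal decay rates of the NS-VFP system}\label{S4}

In this section $u_0\in L^1$, so the results of Section \ref{S3} hold with $\gamma=\frac34$. We first find the leading correction to the Gaussian profile.

\begin{prop}\label{p6}
Under the assumptions of Theorem \ref{Th2}, the vector $Y(t)=\iint(x+v)f(t)$ has a limit $Y_\infty$, and \eqref{expansion} holds.
\end{prop}

\begin{proof}
The kinetic equation gives $\rho_t+\dv j=0$ and $\frac d{dt}\int j\,dx=\int(\rho u-j)\,dx$. Since $|x|\rho$ is integrable, we deduce $Y'(t)=\int\rho u\,dx$. By \eqref{rhou},
$$
\int_s^\infty\|\rho u\|_{L^1}\,d\tau\le Cs^{-\frac12},\qquad s\ge1 .
$$
So $Y_\infty$ exists, and $|Y(s)-Y_\infty|\le Cs^{-1/2}$.

Fix $s\ge1$. By \eqref{duh} and \eqref{final}, for $t\ge2s$,
$$
\|f(t)-S(t-s)f(s)\|_{L^1}\le Ct^{-1}+Cs^{-\frac12}t^{-\frac12}.
$$
We apply \eqref{freeexp} to $h=f(s)$ and then replace $Y(s)$ by $Y_\infty$. Since $\|\nabla\Gamma_t\|_{L^1}\le Ct^{-1/2}$, we obtain
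$$
\limsup_{t\to\infty}\,t^{\frac12}\big\|f(t)-M\Gamma_t\mu+\mu\,(Y_\infty+Mv)\cdot\nabla\Gamma_t\big\|_{L^1}\le Cs^{-\frac12}.
$$
The constant does not depend on $s$, and we let $s\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Th2}}]
The expansion \eqref{expansion} is Proposition \ref{p6}. For every $z\in\R^3$ we have $\|z\cdot\nabla\Gamma_t\|_{L^1}=|z|(\pi t)^{-1/2}$. Thus \eqref{expansion} implies \eqref{opt2}.

The function $\hat u_0$ is continuous and satisfies $\xi\cdot\hat u_0(\xi)=0$, so $\hat u_0(0)=0$. Hence $\hat u_0+\widehat{j_0}$ is bounded and continuous, with value $\mathbf m$ at the origin. By Plancherel's theorem and dominated convergence,
$$
\begin{aligned}
t^{\frac32}\|w(t)\|_{L^2}^2&=\frac1{(2\pi)^3}\int_{\R^3}e^{-2|\xi|^2}\Big|\PP_\xi\big(\hat u_0+\widehat{j_0}\big)\Big(\frac\xi{\sqrt t}\Big)\Big|^2d\xi\\
&\longrightarrow\frac1{(2\pi)^3}\int_{\R^3}e^{-2|\xi|^2}|\PP_\xi\mathbf m|^2d\xi=\frac23(8\pi)^{-\frac32}|\mathbf m|^2 .
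\end{aligned}
$$
By \eqref{T1}, $t^{3/4}\|u(t)-w(t)\|_{L^2}\le C\ell^Nt^{-1/4}\to0$. This proves \eqref{opt1}.
\end{proof}

\end{document}
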